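# The BHL-BCL crossover in long cavities: quantum gain and the number of round trips

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black-hole laser (BHL) effect in a condensate competes with Bogoliubov-Cherenkov-Landau (BCL) radiation. Their crossover has so far been described by simulations and single-mode scaling arguments. Here we solve it analytically for a long flat-profile cavity, up to the onset of saturation. A matched asymptotic expansion of the truncated Wigner dynamics gives one stochastic delay equation, with no free parameters, for the ripple at the inner horizon. Linear growth ends after an integer number $m$ of round trips, fixed by the cavity length $L$, the Cherenkov strength $Z$ and the number $n_0$ of atoms per healing length. The linear gain is proportional to $|Z|^{-(2m+5)/(m+1)}$, and the quantum seed dominates below $|Z|\propto n_0^{-(m+1)/(2m+3)}$. Both prefactors are explicit. The known exponents $-2$ and $-1/2$ are the limit $m\to\infty$. The case $m=0$ solves the onset of the Cherenkov-dominated regime, which begins at $|Z|\sim1/L$. It also shows that two proposed signatures of lasing can appear before any radiation has completed a round trip.

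## I. Introduction

Sound in a moving fluid meets a horizon where the flow becomes supersonic [1], and the associated Hawking radiation has been measured in atomic condensates [2]. Between two horizons this radiation can travel back and forth and be amplified on each passage. This is the black-hole laser (BHL) effect [3–5]. Its observation is obstructed by Bogoliubov-Cherenkov-Landau (BCL) radiation [6], the stationary ripple that an obstacle imprints on a supersonic flow. The growing ripple of Ref. [7] is now attributed to it [2,8].

Muñoz de Nova and Sols [9] proposed to separate the two effects by treating the cavity as a quantum amplifier. Let $Z$ be the strength of the obstacle and $n_0$ the number of atoms per healing length. From simulations and scaling arguments they obtained the gains

$$
\mathcal G\sim n_0\quad(|Z|\ll n_0^{-1/2}),\qquad \mathcal G\sim Z^{-2}\quad(n_0^{-1/2}\ll|Z|\ll1) \tag{1}
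$$

for a quantum and a classical BHL, respectively. They placed the Cherenkov-dominated regime at $Z\sim1$ and left its gain as an unknown function. Reference [10] generalized this discussion. Reference [11] showed that the Gaussian amplitude of a single lasing mode acts as a random time shift. These descriptions of lasing all start from one exponentially growing mode.

Isolated white holes have been studied separately. In linear theory, thermal noise makes their ripple grow without bound [12]. Numerical work shows that a ripple of one sign is stabilizing, while the other sign leads to instability and soliton emission [13–15]. To our knowledge, no nonlinear evolution equation for this ripple has been derived.

We derive that equation and couple it to the black hole and its Hawking radiation. The result, Eq. (19), has three main consequences for a long cavity.

1. The laws (1) are the limit of a sequence of laws labeled by the number of round trips. We obtain the linear gain and the quantum-classical boundary, with prefactors, in Eqs. (32) and (28).
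2. The quantum seed dominates up to Cherenkov amplitudes parametrically larger than $n_0^{-1/2}$.
3. If $|Z|\gg1/L$ or $n_0\ll L^3$, the inner horizon becomes nonlinear before the first round trip. This regime is solvable, and it imitates lasing.

The derivation is a matched asymptotic expansion. We estimate the neglected terms, but do not prove rigorous remainder bounds, and we report no simulations.

Section II defines the model and Sec. III derives the amplitude equation. Section IV solves it. Section V collects the results in a table and states their limits, and Sec. VI concludes.

## II. The model

We use the flat-profile model of Ref. [9], with $\hbar$, the atomic mass and the outer sound speed equal to one. The wave function, divided by $\sqrt{n_0}$, obeys the Gross-Pitaevskii (GP) equation

$$
i\partial_t\Psi=\left[-\tfrac12\partial_x^2+g\,(|\Psi|^2-1)+Z\delta(x-L)\right]\Psi . \tag{2}
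$$

Initially $g=1$, there is no barrier, and the condensate flows uniformly with velocity $v$ at zero temperature. A black hole is created by lowering $g$ to $c^2$ on $x>0$, where $0<c<v<1$. It radiates for a time that is a sufficiently large multiple of $L$. At $t=0$, $g$ is restored to $1$ on $x>L$, creating a white hole, and the barrier is switched on. This is the protocol of Ref. [9] with simultaneous BCL and BHL onsets. Quantum fluctuations are treated in the truncated Wigner approximation [16], with a fixed momentum cutoff.

We define

$$
\begin{gathered}
k=2\sqrt{v^2-c^2},\qquad q=2\sqrt{1-v^2},\qquad k+iq=Ke^{i\vartheta},\\
s=\frac{v^2-c^2}{v},\qquad \Theta=kL-2\vartheta .
\end{gathered} \tag{3}
$$

Here $k$ is the BCL wavevector and $s$ is the speed at which a BCL wave packet moves upstream.

Write the density as $1+\rho$ and the velocity as $v+w$. Equation (2) becomes

$$
\partial_t\rho+\partial_xj=0,\qquad \partial_tw+\partial_x\mu=0, \tag{4}
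$$

$$
j=w+v\rho+\rho w,\qquad
\mu=vw+\frac{w^2}{2}+g\rho-\frac{\partial_x^2\sqrt{1+\rho}}{2\sqrt{1+\rho}}+Z\delta(x-L). \tag{5}
$$

The quantities $\rho$, $j$ and $\mu$ are continuous at both horizons. The conserved density $Q=\rho-w$, whose flux is $F=j-\mu$, will be central.

We let $L\to\infty$ at fixed $v$, $c$ and $\Theta \bmod 2\pi$, with $\sin\Theta\cos\Theta\ne0$. The size of the seed is specified by

$$
\Lambda\equiv\max\left(|Z|,\sqrt{L/n_0}\right)=L^{-p},\qquad m=\lfloor p\rfloor, \tag{6}
$$

where $p>1/5$ is fixed and not an integer. The limit of vanishing seed at fixed large $L$ is treated in Sec. IV D.

## III. The tools

Following Ref. [9], we measure amplification by the Fourier peak of the normalized density correlation function:

$$
\mathcal G=n_0\,\mathrm{Var}\,\rho_k,\qquad \rho_k=\int_0^L\!dx\,\rho\,e^{-ik(x-L)} . \tag{7}
$$

We define $t_{\rm sat}$ as the time when the ripple at the white hole first reaches a small amplitude $A_s$, which is held fixed as $L\to\infty$. The gain is Eq. (7) evaluated at the median of $t_{\rm sat}$.

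Only low frequencies need to be followed. For the linearized equations, the positive quantity

$$
E=\frac12\int dx\left[w^2+g\rho^2+\tfrac14(\partial_x\rho)^2\right]
$$

obeys $\dot E=\frac v2\int\rho^2\,\partial_xg\,dx$. It is therefore monotonic at an isolated horizon. Complex eigenfrequencies come in growing and decaying pairs, so an isolated horizon has none, in agreement with Ref. [12].

At the black hole, $\dot E\le0$ also bounds each squared scattering amplitude by the ratio of incoming to outgoing comoving frequencies. This ratio diverges only at zero frequency. Time reversal gives the same conclusion for the white hole. Waves of finite frequency thus gain a factor $O(1)$ per round trip, whereas slow waves will be found to gain $O(L)$.

### A. White-hole horizon

Let the ripple amplitude, its relative rate of change and $Z$ be at most $O(\epsilon)$. Let the long waves reaching the horizon be $O(\epsilon^2)$. Then $j$ and $\mu$ are $O(\epsilon^2)$, and $w=-v\rho$ at first order. With $y=x-L$, the linearization of Eq. (5) is

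$$
\mu-vj=(g-v^2)\rho-\tfrac14\partial_x^2\rho+Z\delta(y). \tag{8}
$$

The left side vanishes at first order. The bounded continuous solution is

$$
\rho=\mathrm{Re}\left[\mathcal A(x,t)e^{iky}\right]\ \ (y<0),\qquad
\rho=e^{-qy}\,\mathrm{Re}\,\mathcal A(L,t)\ \ (y>0). \tag{9}
$$

The jump of $\partial_x\rho$ requires $k\,\mathrm{Im}\,\mathcal A-q\,\mathrm{Re}\,\mathcal A=4Z$. Hence

$$
\mathcal A(L,t)=e^{i\vartheta}\left[A(t)+iB\right],\qquad B=4Z/K, \tag{10}
$$

with $A$ real and so far undetermined. Inside the cavity the envelope depends only on $x+st$. Quadratic terms do not alter this, since they contain no first harmonic.

We now average Eq. (5) over the ripple at second order. The quantum pressure averages to $-\overline{(\partial_x\rho)^2}/8=-k^2|\mathcal A|^2/16$, so

$$
\bar j=\bar w+v\bar\rho-\frac v2|\mathcal A|^2,\qquad
\bar\mu=v\bar w+c^2\bar\rho+\frac{c^2}4|\mathcal A|^2 . \tag{11}
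$$

The averaged Eqs. (4) have a particular solution that travels with the envelope:

$$
\bar\rho=\frac{v|\mathcal A|^2}{4s},\quad
\bar w=-\frac{c^2|\mathcal A|^2}{4s},\quad
\bar j=-\frac v4|\mathcal A|^2,\quad
\bar\mu=\frac{c^2}4|\mathcal A|^2 . \tag{12}
$$

Indeed, these expressions satisfy Eq. (11), $\bar j=-s\bar\rho$ and $\bar\mu=-s\bar w$. They are the counterpart of the long wave bound to a group of water waves [17].

The general solution adds two free sound waves with velocities $v\pm c$. Both move toward the white hole. If their fluxes are $F_\pm$, the mean flux on the supersonic side is

$$
\bar F_<=F_++F_--\tfrac14(v+c^2)|\mathcal A|^2 .
$$

On the subsonic side, $\bar F_>=-(1-v)\bar Q$. There $\bar Q$ is transported toward the horizon at speed $1-v$ and is fixed by the initial data. The only outgoing sound wave has $\rho=w$ and carries no $Q$.

Integrating $\partial_xF=-(1+v)\partial_t\rho$ with Eq. (9) gives the full second-order flux:

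$$
F=\begin{cases}
\bar F_<-\dfrac{1+v}{k}\,\mathrm{Im}\left[\partial_t\mathcal A\,e^{iky}\right],&y<0,\\[2mm]
\bar F_>+\dfrac{1+v}{q}\,e^{-qy}\,\mathrm{Re}\,\partial_t\mathcal A,&y>0.
\end{cases} \tag{13}
$$

By Eq. (10), $\mathrm{Re}\,\mathcal A/q+\mathrm{Im}\,\mathcal A/k=KA/(qk)$. Continuity of $F$ at $y=0$ therefore yields

$$
\begin{gathered}
\dot A=-\beta(A^2+B^2)+\chi\,(F_++F_--\bar F_>),\\
\chi=\frac{qk}{(1+v)K},\qquad \beta=\frac{\chi\,(v+c^2)}{4}.
\end{gathered} \tag{14}
$$

Thus $A/\chi$ is the amount of $Q$ stored at the horizon, and an emitted ripple of either sign depletes it.

The switch-on transients remove no $Q$ at first order. The net $Q$ of a wave packet is its zero-wavevector component, which vanishes for the outgoing sound wave. The initial condition is therefore $A(0)=0$. We use $u=\beta A$ and $b=\beta B$ from now on.

### B. Black-hole horizon

The ripple reaches $x=0$ as $\mathrm{Re}[\mathcal Be^{ikx}]$, where $\mathcal B(t)=e^{-ikL}\mathcal A(L,t-L/s)$. Linear matching suffices at this horizon.

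The sound wave emitted upstream has $w=-\rho$, so $\mu=-j\equiv\mu_0$ across the horizon. By Eq. (8), the mean density shift is $4(1+v)\mu_0/q^2$ outside and $-4(1+v)\mu_0/k^2$ inside. Outside there is also a term proportional to $e^{qx}$. Continuity of $\rho$ and $\partial_x\rho$ gives

$$
q\,\mathrm{Re}\,\mathcal B+k\,\mathrm{Im}\,\mathcal B=\frac{4(1+v)K^2}{qk^2}\,\mu_0 ,
$$

that is,

$$
\mu_0=\frac{k\chi}{4}\,\mathrm{Im}\left(e^{i\vartheta}\mathcal B\right)
=\frac{k\chi}{4}\left[B\cos\Theta-A\sin\Theta\right]_{t-L/s}. \tag{15}
$$

The free waves in the cavity have $\mu_\pm=\pm cj_\pm$. At $x=0$ they satisfy $j_++j_-=-\mu_0$ and $c(j_+-j_-)=\mu_0$. Hence

$$
F_\pm(x,t)=\pm\frac{(1\mp c)^2}{2c}\,\mu_0\!\left(t-\frac{x}{v\pm c}\right). \tag{16}
$$

### C. Hawking noise

Before the white hole forms, $\mathcal B$ consists of fluctuations of the modes near wavevector $-k$. Their structure factor is $S=k/(2v)$. The first quench changes their comoving frequency from $\Omega_1=k\sqrt{1+v^2-c^2}$ to $\Omega_2=kv$. This multiplies their Wigner variance by

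$$
\nu=\frac{\Omega_1^2+\Omega_2^2}{2\Omega_1\Omega_2}.
$$

Each quadrature of the incoming envelope then has spatial covariance $(\nu S/n_0)\,\delta(x-x')$ and arrives at speed $s$. The first equality in Eq. (15) gives

$$
\langle\mu_0(t)\mu_0(t')\rangle=\frac{\nu T_H}{2n_0}\delta(t-t'),\qquad
T_H=\frac{k\chi^2}{4}=\frac{2(1-v)(v^2-c^2)^{3/2}}{(1+v)(1-c^2)} . \tag{17}
$$

The quench at $t=0$ leaves $Q$ unchanged. By time $t\ll L$, the white hole has collected the $Q$ of channel $\pm$ from a length $(v\pm c)t$ on its left and $(1-v)t$ on its right. The black hole emitted this radiation during a time $(1\pm c)t/(v\pm c)$.

The emission intervals of the two channels are separated by $O(L)$, so their contributions are independent. For $t\ll L$, the random drive $\xi$ of $\dot u$ is thus white, $\langle\xi(t)\xi(t')\rangle=\sigma^2\delta(t-t')$, with

$$
\sigma^2=\frac{\beta^2\chi^2\nu T_H}{8c^2n_0}\sum_\pm\frac{(1\mp c)^4(1\pm c)}{v\pm c}. \tag{18}
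$$

For $t=O(L)$ we need only the estimate $\int_0^t\xi=O(\sqrt{L/n_0})$. Long-wave vacuum noise has a spectrum proportional to $|\omega|$. It adds only $O(n_0^{-1}\ln t)$ to the variance of $u$ [12] and is negligible.

### D. Amplitude equation

Set $h=u-b\cot\Theta$ for $t>0$, and $h=0$ for $t<0$. Equations (14)–(18) combine into

$$
\boxed{\ \dot u=-u^2-b^2-\sin\Theta\left[\kappa_+h(t-\tau_+)-\kappa_-h(t-\tau_-)\right]+\xi(t)\ } \tag{19}
$$

with $u(0)=0$ and

$$
\kappa_\pm=\frac{(1\mp c)^2}{2c}\,T_H,\qquad \tau_\pm=\frac Ls+\frac{L}{v\pm c}. \tag{20}
$$

Three independent checks are available.

- The linearized equation has a zero eigenvalue exactly when $\sin\Theta=0$. These are the exact critical lengths of Refs. [5,9].
- Equation (17) reproduces the known low-frequency Hawking temperature of a step [18].
- A constant incoming flux gives $\dot u=f-u^2$. For $f>0$ the positive ripple is stable and the negative one unstable, while for $f<0$ the solution runs away. This is the asymmetry found numerically in Refs. [13–15].

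## IV. Analytical results

### A. Counting round trips

Let $I$ denote integration from time zero. Without the quadratic terms, Eq. (19) is solved by iteration from $h_0=-b\cot\Theta+I\xi$. On times of order $L$, $h_0=O(\Lambda)$. Each iteration adds one delay and one integration, and hence a factor $O(L)$.

Suppose $m\ge1$. The terms with at most $m-1$ round trips sum to

$$
u_{\rm old}=O(\Lambda L^{m-1})\ll1/L .
$$

The quadratic terms are therefore negligible until $t=m\tau_+$.

Now write $t=m\tau_++t'$ with $0<t'\ll L$. Exactly one further term has arrived: the front that made all $m$ trips in the fast channel. Subtracting $u_{\rm old}$ leaves

$$
\dot u=-u^2+f_m(t'),\qquad u|_{t'=0}=0, \tag{21}
$$

where, with $\alpha=-\kappa_+\sin\Theta$,

$$
f_m=\alpha^m\left[-b\cot\Theta\,\frac{t'^{\,m-1}}{(m-1)!}+I^m\xi\right],\qquad f_0=-b^2+\xi . \tag{22}
$$

The expression for $m=0$ follows directly from Eq. (19), since no delayed term has arrived.

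The deterministic and random parts of $f_m$ make Eq. (21) nonlinear after the respective times

$$
t_c=\begin{cases}|b|^{-1},&m=0,\\ |b\,\alpha^m\cot\Theta|^{-1/(m+1)},&m\ge1,\end{cases}
\qquad t_q=\left(\alpha^{2m}\sigma^2\right)^{-1/(2m+3)} . \tag{23}
$$

By Eq. (6), $t_c\gtrsim L^{p/(m+1)}$ and $t_q\gtrsim L^{(2p+1)/(2m+3)}$, and at least one of these bounds is attained. Consequently $t_*=\min(t_c,t_q)$ satisfies

$$
L^{m/(m+1)}\ll t_*\ll L . \tag{24}
$$

Linear growth thus ends just after the $m$th round trip.

Equation (24) also makes the expansion consistent, with $\epsilon=1/t_*$. Up to logarithms, the neglected effects have the following relative sizes.

| Neglected effect | Relative size |
|---|---|
| Higher orders in the horizon matching | $1/t_*$ |
| Dispersion of a front crossing the cavity ($m\ge1$) | $L/t_*^2$ |
| Nonlinear shifts of its phase and speed, and coupling to $u_{\rm old}$ ($m\ge1$) | $\Lambda L^m$ |
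| Noise in $u_{\rm old}$ compared with noise in the front ($m\ge1$) | $L^{m-1/2}/t_*^{m+1/2}$ |
| Fluxes of order $1/n_0$, quadratic in the fluctuations | $\sqrt{L/n_0}$ |
| Steepening of Hawking noise on the scale $t_*$ | $L/\sqrt{n_0t_*^3}$ |

Each vanishes at least as a power of $L$. The last entry uses $p>1/5$. Close to $t_{\rm sat}$ the local expansion parameter rises to $O(A_s)$, so the gain prefactors below hold to leading order in $A_s$.

The substitution $u=\dot\psi/\psi$ linearizes Eq. (21):

$$
\ddot\psi=f_m\psi,\qquad \psi(0)=1,\quad\dot\psi(0)=0 . \tag{25}
$$

Near the first zero $t_b$ of $\psi$, the ripple grows explosively as $u\simeq-1/(t_b-t')$. Therefore $t_{\rm sat}\simeq m\tau_++t_b$.

The envelope carries the history of $A$ into the cavity. The fluctuating part of $\rho_k$ due to the front is thus that of $\frac s2e^{i\vartheta}\int A\,dt'$, which gives

$$
\mathcal G=\frac{n_0s^2}{4\beta^2}\,\mathrm{Var}\ln\psi . \tag{26}
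$$

The rest of the cavity contributes $O(L^{2m+1})$. This is negligible below, because both $t_*^{2m+5}$ and $n_0$ are much larger.

### B. Quantum versus classical BHL

In the variable $z=t'/t_c$, Eq. (25) reads

$$
\psi''=\left[\mp\phi_m(z)+\eta\,W_m(z)\right]\psi,\qquad \eta=(t_c/t_q)^{m+3/2}. \tag{27}
$$

Here $\phi_0=1$, $\phi_m=z^{m-1}/(m-1)!$, and $W_m$ is unit white noise integrated $m$ times. For given $m$ and sign, the whole crossover depends on the single number $\eta$.

The two seeds are equally effective at $\eta=1$, which corresponds to $|Z|=Z_*$ with

$$
\boxed{\ Z_*=\frac{K}{4\beta}\,|\tan\Theta|\,\sigma\sqrt{t_q}\ \propto\ n_0^{-(m+1)/(2m+3)}\ } \tag{28}
$$

The factor $|\tan\Theta|$ is absent for $m=0$. This boundary exceeds the one in Eq. (1) by the large factor $\sqrt{t_q}$, because the white hole accumulates Hawking noise over the time $t_q$.

The upper sign in Eq. (27) applies when $m=0$ or $Z\alpha^m\cot\Theta>0$. For $m\ge1$ it can always be selected by choosing the sign of $Z$. With the lower sign and weak noise, linear growth also ends at $t'\sim t_c$, but the ripple then follows $u\simeq\sqrt{f_m}$ without exploding. We compute the gain for the upper sign.

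*Linear amplification.* At $\eta=0$ the solution is $\psi_0=\cos z$ for $m=0$. For $m\ge1$ it is

$$
\psi_m\propto\sqrt z\,J_{-1/(m+1)}\!\left(\frac{2z^{(m+1)/2}}{(m+1)\sqrt{(m-1)!}}\right), \tag{29}
$$

normalized to $\psi_m(0)=1$. Let $z_m$ be its first zero, so that $t_b=z_mt_c$.

A small change of the drive obeys $\delta\dot u=-2u\,\delta u+\delta f$, and hence $\delta u=\psi^{-2}\int_0^{t'}\psi^2\delta f$. Near the pole, $\delta u=\delta t_b/(t_b-t')^2$. Comparing the two expressions,

$$
\delta t_b=\frac{1}{\dot\psi(t_b)^2}\int_0^{t_b}\psi^2\,\delta f\,dt' . \tag{30}
$$

Insert $\delta f=\alpha^mI^m\xi$ and exchange the order of integration. For $\eta\ll1$, $t_b$ is then Gaussian, with

$$
\mathrm{Var}\,t_b=C_m\,\alpha^{2m}\sigma^2\,t_c^{2m+5},\qquad
C_m=\frac{\int_0^{z_m}\left(\tilde I^m\psi_m^2\right)^2dz}{\psi_m'(z_m)^4}, \tag{31}
$$

where $\tilde If(z)=\int_z^{z_m}f$. Since $\psi_0=\psi_1=\cos z$, the first two constants are

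$$
C_0=\frac{3\pi}{16},\qquad C_1=\frac{\pi^3}{96}-\frac{3\pi}{64}.
$$

At saturation, $\delta\ln\psi=-u\,\delta t_b=\beta A_s\delta t_b$, provided this quantity is small. Equation (26) then gives

$$
\boxed{\ \mathcal G=\frac{s^2A_s^2}{4}\,C_m\,\alpha^{2m}\,(n_0\sigma^2)\,t_c^{2m+5}\ \propto\ |Z|^{-(2m+5)/(m+1)}\ } \tag{32}
$$

The product $n_0\sigma^2$ does not depend on $n_0$, so the amplifier is linear. The proviso is equivalent to $|Z|\gg n_0^{-(m+1)/(2m+5)}$.

The dominant fluctuation is a time shift of the mean-field solution. Such a shift solves the linearized GP equation exactly. Its contribution $n_0\,\mathrm{Var}(t_b)\,\partial_t\rho(x)\,\partial_t\rho(x')$ to the correlation function therefore persists when the ripple becomes of order one. This form was used in Ref. [11], and Eq. (31) supplies its coefficient here.

*Nonlinear amplification.* At the median of $t_{\rm sat}$, half of the realizations have not yet saturated. The law of total variance gives

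$$
\mathcal G\ \ge\ \frac{n_0s^2}{8\beta^2}\,\mathrm{Var}\left(\ln\psi\mid\text{not yet saturated}\right), \tag{33}
$$

whatever the other half do. This bound applies in two ranges.

For $Z_*\ll|Z|\ll n_0^{-(m+1)/(2m+5)}$, the seed is classical, but the Gaussian spread of $t_b$ is much larger than $1/(\beta A_s)$. Then $\psi\propto t_b-t'$ is half-Gaussian on the unsaturated realizations. The conditional variance in Eq. (33) equals $\pi^2/8$.

For $|Z|\ll Z_*$, rescaling time by $t_q$ gives $\psi''=W_m\psi$, which contains no parameters. The distribution of $t_b/t_q$ and the positive conditional variance then depend only on $m$.

In the latter case $t_b$ is finite with probability one. For $m=0$ this follows from Eq. (36) below. For $m\ge1$, the event that $W_m\le-z^{m-1/2}$ throughout $[z,2z]$ has a positive probability independent of $z$. By ergodicity of Brownian scaling it occurs for arbitrarily large $z$, and Sturm comparison then forces a zero.

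In both ranges $\mathcal G\gtrsim n_0$, so the output $\mathcal G/n_0$ stays finite as the input $1/n_0$ vanishes. This is the nonlinear amplification of Ref. [9].

### C. Classical BHL versus BCL

The case $m=0$ occurs when $|Z|\gg1/L$ or $n_0\ll L^3$. Saturation then begins before the ripple has even reached the black hole.

When the barrier dominates, $u=-b\tan bt$ for either sign of $Z$. In the linear-amplifier range,

$$
t_{\rm sat}=\frac{\pi K}{8\beta|Z|},\qquad
\mathcal G=\frac{3\pi}{64}\,s^2A_s^2\,(n_0\sigma^2)\left(\frac{K}{4\beta|Z|}\right)^5 . \tag{34}
$$

The Cherenkov wave destabilizes the inner horizon through its own bound flux, Eq. (12). It therefore dominates at amplitudes far below unity.

For any ratio of the two seeds, $\dot u=-U'(u)+\xi$ with $U=u^3/3+b^2u$. This is the noisy saddle-node problem, familiar from disordered systems and passage-time theory [19,20]. Its deterministic form also describes soliton shedding by an obstacle [21].

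The mean time $T(u)$ to reach $-\infty$ solves $\frac{\sigma^2}2T''-U'T'=-1$, with $T(-\infty)=0$ and $T$ bounded. Integrating twice gives

$$
\langle t_{\rm sat}\rangle=\frac{2}{\sigma^2}\int_{-\infty}^0\!dx\int_x^\infty\!dy\ e^{2[U(x)-U(y)]/\sigma^2}. \tag{35}
$$

For $|b|^3\gg\sigma^2$ this reduces to $\pi/(2|b|)$.

At $Z=0$, rescale both variables by $(\sigma^2/2)^{1/3}$. The region $y>0$ factorizes and contributes $3^{-4/3}\Gamma_E(1/3)^2$, where $\Gamma_E$ is Euler's gamma function. In the region $y<0$, setting $y=rx$ gives a beta integral with the same value. Thus

$$
\langle t_{\rm sat}\rangle=\left(\tfrac23\right)^{4/3}\Gamma_E\!\left(\tfrac13\right)^2\sigma^{-2/3}\simeq4.18\,\sigma^{-2/3}\ \propto\ n_0^{1/3}. \tag{36}
$$

This is the lifetime of the flat inner horizon when it is exposed only to the radiation of the outer one.

### D. The limit of many round trips

We now let $Z\to0$ and $n_0\to\infty$ at fixed large $L$. We take $\sin\Theta<0$, so that $\alpha>0$. The linear spectrum has been studied in Refs. [4,5], and we need only its leading root.

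Solutions $e^{\lambda t}$ of the linearized Eq. (19) satisfy

$$
\lambda=\alpha\left[e^{-\lambda\tau_+}-(\kappa_-/\kappa_+)e^{-\lambda\tau_-}\right].
$$

With the first term alone, $|\lambda|=\alpha e^{-\tau_+\mathrm{Re}\lambda}$, so the real root $\Gamma$ has the largest real part. Since $\Gamma\tau_+\simeq\ln L$, the second term is smaller by a power of $L$.

The residue of the Laplace transform at $\Gamma$ gives $u\simeq Xe^{\Gamma t}$, with

$$
X=\frac{-b\cot\Theta+\sigma\mathcal N/\sqrt{2\Gamma}}{1+\Gamma\tau_+}, \tag{37}
$$

where $\mathcal N$ is a standard Gaussian variable.

When $|u|\sim\Gamma$, the delayed amplitude is only $O(\Gamma^2)$ and is still linear. Equation (25) therefore applies with the drive $\Gamma Xe^{\Gamma t}$. For $X<0$,

$$
\psi=J_0\!\left(2\sqrt{|X|/\Gamma}\;e^{\Gamma t/2}\right),\qquad
t_{\rm sat}=\frac1\Gamma\ln\frac{j_{0,1}^2\,\Gamma}{4|X|}, \tag{38}
$$

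where $j_{0,1}$ is the first zero of $J_0$. For $X>0$, $J_0$ is replaced by the modified Bessel function and the growth rate drops to $\Gamma/2$.

For a classical seed on the explosive branch, $\delta t_b=-\delta X/(\Gamma X)$. The gain is then

$$
\mathcal G=\frac{s^2A_s^2}{8}\,\frac{n_0\sigma^2\tan^2\Theta}{\Gamma^3b^2}. \tag{39}
$$

The two terms of Eq. (37) balance at $|b|=\sigma|\tan\Theta|/\sqrt{2\Gamma}$. We thus recover the exponents of Eq. (1), the logarithmic saturation times of Ref. [9] and the Gaussian amplitude of Ref. [11], now with explicit coefficients.

### E. Mean-field parameters

For $m=0$ the results depend on neither $L$ nor $\Theta$. For $m\ge1$ they oscillate with $\Theta$, and hence with the cavity length and the flow speed.

For the reference values $v=0.6$ and $c=0.2$ of Ref. [9], our formulas give

$$
\beta\simeq0.092,\qquad b\simeq0.19Z,\qquad \sigma^2\simeq4.9\times10^{-3}/n_0,\qquad \tau_+\simeq3.1L .
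$$

Comparing $\tau_+$ with Eqs. (34) and (36), the inner horizon typically survives one round trip only if

$$
L\lesssim\frac{2.7}{|Z|}\qquad\text{and}\qquad L\lesssim8\,n_0^{1/3}. \tag{40}
$$

The lasing runs of Ref. [9] with $L=20$, $Z\le0.01$ and $n_0\gtrsim5\times10^3$ satisfy both conditions. Our results do not conflict with them.

## V. Discussion

Table I summarizes the results.

| Regime | Range of $\lvert Z\rvert$ | $t_{\rm sat}-m\tau_+$ | Gain |
|---|---|---|---|
| Quantum seed | $\ll n_0^{-\frac{m+1}{2m+3}}$ | random, $\propto n_0^{\frac1{2m+3}}$ | $\gtrsim n_0$ |
| Classical seed, nonlinear gain | between the two thresholds | $z_mt_c$ | $\gtrsim n_0$ |
| Classical seed, linear gain | $\gg n_0^{-\frac{m+1}{2m+5}}$ | $z_mt_c\propto\lvert Z\rvert^{-\frac1{m+1}}$ | Eq. (32), $\propto\lvert Z\rvert^{-\frac{2m+5}{m+1}}$ |

*Table I. Onset of saturation after $m$ round trips, on the explosive branch. For $m=0$ there is no lasing.*

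For $m\ge1$, Eq. (32) is proportional to $t_c^3/Z^2$, while Eq. (39) is proportional to $\Gamma^{-3}/Z^2$. The new exponents arise because the rise time of the front depends on the seed, whereas that of an exponential does not. The law $Z^{-2}$ survives as the trend across many values of $m$. Within one value, the local exponent is $-5,-7/2,-3,\dots$ for $m=0,1,2,\dots$, so it counts the round trips.

The results also affect the criteria proposed in Ref. [9]. A gain that decreases with $Z$ and a gain that depends on $n_0$ both occur at $m=0$. In a long cavity, neither certifies lasing. The middle row of Table I shows further that nonlinear gain does not certify a quantum seed. The criterion of nonmonotonic dependence on the background does survive, since dependence on $\Theta$ requires at least one round trip.

Our treatment has three limits.

- It gives the gain at the onset of saturation. It does not give the later plateau averaged in Ref. [9], the final state of the nonexplosive branch, or the case $Z\sim1$.
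- In the nonlinear-amplifier regimes it gives the law of $t_{\rm sat}$, through Eq. (27), but only a lower bound on the gain.
- Clean exponents require $t_*\ll\tau_--\tau_+$ in addition to Eq. (24). Cavities of a few tens of healing lengths should not be expected to separate successive values of $m$ sharply.

## VI. Conclusions and outlook

We have reduced the BHL-BCL crossover in a long cavity to one stochastic delay equation, whose coefficients are explicit functions of the model parameters. Its solution places the known scaling laws in a family indexed by the number of round trips and fixes the prefactors of the linear gain. It also covers a regime in which the Cherenkov wave, or Hawking radiation alone, destabilizes the inner horizon without feedback.

For experiments, Eq. (40) limits the useful cavity length, and the dependence on $\Theta$ tests whether feedback has occurred. Equations (34) and (36) are the simplest targets for a numerical test. The bound flux (12) does not involve the shape of the horizon, so we expect a similar equation for smooth and waterfall profiles. Its derivation is left for future work.

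## References

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] V. I. Kolobov, K. Golubkov, J. R. Muñoz de Nova, and J. Steinhauer, Nat. Phys. **17**, 362 (2021).

[3] S. Corley and T. Jacobson, Phys. Rev. D **59**, 124011 (1999).

[4] A. Coutant and R. Parentani, Phys. Rev. D **81**, 084042 (2010); S. Finazzi and R. Parentani, New J. Phys. **12**, 095015 (2010).

[5] F. Michel and R. Parentani, Phys. Rev. D **88**, 125012 (2013).

[6] I. Carusotto, S. X. Hu, L. A. Collins, and A. Smerzi, Phys. Rev. Lett. **97**, 260403 (2006).

[7] J. Steinhauer, Nat. Phys. **10**, 864 (2014).

[8] Y.-H. Wang, T. Jacobson, M. Edwards, and C. W. Clark, Phys. Rev. A **96**, 023616 (2017); J. Steinhauer, Phys. Rev. D **106**, 102007 (2022).

[9] J. R. Muñoz de Nova and F. Sols, "The BHL-BCL crossover: from nonlinear to linear quantum amplification," arXiv:2306.05458.

[10] J. R. Muñoz de Nova, P. Fernández Palacios, P. Alcázar Guerrero, I. Zapata, and F. Sols, "Resonant analogue configurations in atomic condensates," arXiv:2406.10027.

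[11] J. R. Muñoz de Nova and F. Sols, "Time crystal from self-amplification of spontaneous analog Hawking radiation," arXiv:2507.10862.

[12] C. Mayoral, A. Recati, A. Fabbri, R. Parentani, R. Balbinot, and I. Carusotto, New J. Phys. **13**, 025007 (2011).

[13] X. Busch, F. Michel, and R. Parentani, "Suppression of infrared instability in trans-sonic flows by condensation of zero-frequency short wave length phonons," arXiv:1408.2442.

[14] F. Michel and R. Parentani, Phys. Rev. A **91**, 053603 (2015).

[15] F. Michel, R. Parentani, and R. Zegers, "No hair theorems for analogue black holes," arXiv:1511.05289.

[16] A. Sinatra, C. Lobo, and Y. Castin, J. Phys. B **35**, 3599 (2002).

[17] M. S. Longuet-Higgins and R. W. Stewart, J. Fluid Mech. **13**, 481 (1962).

[18] A. Recati, N. Pavloff, and I. Carusotto, Phys. Rev. A **80**, 043603 (2009); C. Mayoral, A. Fabbri, and M. Rinaldi, Phys. Rev. D **83**, 124047 (2011).

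[19] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965).

[20] G. Giacomin and M. Merle, Bernoulli **21**, 2242 (2015); D. Hathcock and J. P. Sethna, Phys. Rev. Research **3**, 013156 (2021).

[21] V. Hakim, Phys. Rev. E **55**, 2835 (1997); C.-T. Pham and M. Brachet, Physica D **163**, 127 (2002).
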